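\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm,letterpaper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\II}{\mathrm{I\!I}}
\newcommand{\osc}{\operatorname{osc}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}

\title{A Short Proof of Log-Concavity on Complex Projective Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Cho's log-concavity and fundamental-gap theorem
for Dirichlet Schr\"odinger operators on domains in $\CP^n$. Under his
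hypotheses, $\II\ge\sqrt{44/5}\,g$, $\Hess V\ge2|\nabla V|g$ and
$\osc V\le4n$, we obtain the stronger conclusions $\Hess(-\log\phi_1)>4g$
and $\lambda_2-\lambda_1>2n+10$ in every dimension. The proof uses one
barrier, quadratic in $|\nabla\log\phi_1|$ up to a threshold and linear
beyond it. Excluding a first contact then comes down to the signs of one
quadratic polynomial and one linear function. No curvature flow,
reduction to extreme directions, or two-point maximum principle is needed.
\end{abstract}

\maketitle

\section{Introduction}
A positive lower bound for the Hessian of $-\log\phi_1$, where $\phi_1$ is
a Dirichlet ground state, gives a lower bound for the fundamental gap. On
$\CP^n$ such Hessian bounds are hard to obtain, because the curvature of
complex lines exceeds that of the other planes. Lu's conjecture, recorded
in \cite{DSW}, predicts log-concavity on all convex domains. Cho
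\cite{Cho} proved it in all dimensions when the principal curvatures of
the boundary are at least $\sqrt{44/5}$. We give a much shorter proof of
his theorem.

Give $\CP^n$ the Fubini--Study metric $g$ with holomorphic sectional
curvature four, and put $N=2n$. Let $\Omega$ be a connected, geodesically
convex domain with smooth nonempty boundary. Its second fundamental form
is $\II(X,Y)=-\langle\nabla_X\nu,Y\rangle$, where $\nu$ is the inward unit
normal. For real $V\in C^\infty(\overline\Omega)$, let
$\lambda_1<\lambda_2\le\cdots$ be the Dirichlet eigenvalues of
$-\Delta+V$, and let $\phi_1>0$ be the ground state. The first Dirichlet
eigenvalue of $-\Delta$ is $\lambda_1^0$.

\begin{theorem}[The uniform estimate]\label{thm:main}
Let $n\ge1$ and assume
\[
 \II\ge\kappa_*g,\quad \kappa_*=\sqrt{44/5},\qquad
 \Hess V\ge2|\nabla V|g,\qquad \osc_\Omega V\le4n.
\]
Then $\Hess(-\log\phi_1)>4g$ and
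\[
 \lambda_2-\lambda_1>2n+10>
 \max\Bigl\{n+2+\sqrt{n^2+5n+11},\ 2n+\frac{14}3\Bigr\}.
\]
\end{theorem}

This contains \cite[Theorem~1.1]{Cho}, which has the same hypotheses and
gives the Hessian bound $g$ (and $4g$ for $n=1$), with the displayed
maximum as gap bound. We deduce it from an estimate at an arbitrary
level $\eta>0$. Set
\begin{equation}\label{eq:constants}
 \beta=\frac{10}3N+1,\qquad T=\beta+\eta,\qquad
 \Lambda=\frac{33}{50}NT+\eta(\eta+N),
\end{equation}
and define the barrier, a shifted Huber function, by
\begin{equation}\label{eq:barrier}
 b(t)=\begin{cases}\eta+t^2/T,&0\le t\le T,\\ 2t-\beta,&t\ge T.\end{cases}
\end{equation}
The second branch is tangent to the first. Thus, for all $t\ge0$,
\begin{equation}\label{eq:bbounds}
 \max\{\eta,\,2t-\beta\}\le b(t)\le\eta+2t.
\end{equation}

\begin{theorem}[The barrier estimate]\label{thm:barrier}
If $\II\ge\kappa_*g$, $\Hess V\ge2|\nabla V|g$ and
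$\lambda_1^0-\osc_\Omega V\ge\Lambda$, then $f=-\log\phi_1$ satisfies
$\Hess f>b(|\nabla f|)\,g$ in $\Omega$.
\end{theorem}

We describe the obstruction and how \eqref{eq:barrier} removes it. Let
$J$ be the complex structure, $H=\Hess f$ and $t=|\nabla f|$. Suppose that
$H-bg\ge0$ has a unit null vector $v$. The differential inequality for
$H(v,v)$ contains the unfavorable terms $b^2$ and
$3\langle\nabla f,Jv\rangle^2$, both of order $t^2$. Where the barrier is
quadratic, it contributes $-|H|^2/T$, and the bound
$|H|^2\ge(\tr H)^2/N$ is enough to absorb them. Where it is linear, we
tilt $v$ toward the gradient and use the equation for $\tr H$. The terms
of order $t^2$ then cancel, whatever the angle between $\nabla f$ and
$Jv$. These two computations replace the orientation analysis, the second
continuation and the appendix of scalar estimates in \cite{Cho}. The
domain is deformed to a ball by a convex combination of two defining
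functions, in place of mean curvature flow. Finally, with the Hessian
bound $4g$, the gap follows from Bochner's formula alone.

We turn to earlier work and the ideas taken from it. Log-concavity is due
to Brascamp--Lieb \cite{BL} in Euclidean space and to Lee--Wang \cite{LW}
on the sphere. The continuity method we use goes back to
Singer--Wong--Yau--Yau \cite{SWYY}, and its form with a barrier to
Khan--Nguyen--Tuerkoen--Wei \cite{KNTW}. Wei--Xiao \cite{WX} used the
barrier $|\nabla f|$ in hyperbolic space. In $\CP^2$, for $V=0$, Xia
\cite{Xia} proved log-concavity under the weaker condition $\II\ge g$,
and Hsu \cite{Hsu} treats symmetric domains for $n=2,3,4$. The tilt of
$v$ is Cho's longitudinal test \cite[Section~3]{Cho}, and the
corresponding third-derivative term also appears in \cite{WX,Xia}. Keeping
the term $-3H(Jv,Jv)$ follows \cite{Xia,Cho}. Cho also observed that the
condition $\Hess V\ge2|\nabla V|g$ defines a convex cone containing
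$-\log\cos\operatorname{dist}(o,\cdot)$ on small balls; we apply this to
defining functions. What is new here is the barrier \eqref{eq:barrier}
with its two contact estimates, together with the eigenvalue bound and the
deformation that go with it. No result of \cite{Cho} or \cite{Xia} is
assumed.

Section~\ref{sec:geometry} bounds the radius and the first eigenvalue.
Section~\ref{sec:contact} excludes interior contacts,
Section~\ref{sec:continuation} proves Theorem~\ref{thm:barrier}, and
Section~\ref{sec:gap} proves Theorem~\ref{thm:main}.

We identify symmetric tensors with endomorphisms and write
\[
 p=\nabla f,\qquad t=|p|,\qquad H=\Hess f,\qquad
 \mu=\lambda_1-V,\qquad L=\Delta-2\nabla_p .
\]
On tensors, $\Delta$ is the trace of the second covariant derivative. The
eigenvalue equation reads
\begin{equation}\label{eq:trace}
 \tr H=\mu+t^2 .
\end{equation}

\section{Geometric and spectral estimates}\label{sec:geometry}
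The metric satisfies $1\le\sec\le4$, $\Ric=(N+2)g$ and $\nabla R=0$, and
its injectivity radius is $\pi/2$. For a unit vector $v$, the Jacobi
operator $R_v=R(\cdot,v)v$ is
\begin{equation}\label{eq:jacobi}
 R_v=g-v\otimes v+3h\otimes h\ge0,\qquad h=Jv.
\end{equation}

\subsection{A containing ball with interior center}
Let $d$ be the distance to $\partial\Omega$, and fix a point $o\in\Omega$
where $d$ is largest. The next lemma is known, even for Alexandrov spaces
\cite[Theorem~6.7]{GP}, \cite{GL}. We recall the argument.

\begin{lemma}\label{lem:radius}
If $\II\ge\kappa g$ with $\kappa>0$, then every unit-speed geodesic from
$o$ meets $\partial\Omega$ by time $\operatorname{arccot}\kappa$. In
particular $\Omega\subset B_{\operatorname{arccot}\kappa}(o)$.
\end{lemma}
\begin{proof}
Fix $a$ with $\operatorname{arccot}\kappa<a<\pi/2$. Since $\sec\ge1$ and
$\II>(\cot a)g$, the standard comparison for the distance to a
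hypersurface gives $d<a$ and
\[
 \Hess d\le-\cot(a-d)\,(g-\nabla d\otimes\nabla d)
\]
in the sense of upper barriers. (Apply the second variation formula to a
shortest segment from $\partial\Omega$, using the fields $\sin(a-r)E(r)$
with $E$ parallel and normal.) Hence $u=\cos(a-d)$ satisfies
$\Hess u\le-ug$ in the same sense.

Along a unit-speed geodesic from $o$, as long as it stays in $\Omega$, we
therefore have $u''+u\le0$, with a maximum at $r=0$. Sturm comparison
gives $u\le u(o)\cos r\le\cos r$ for $0\le r<\pi/2$. But $u>\cos a$ in
$\Omega$, so $r<a$. Let $a\downarrow\operatorname{arccot}\kappa$. The last
assertion follows because every point of $\Omega$ is joined to $o$ by a
geodesic in $\Omega$.
\end{proof}

Put $\rho=\operatorname{dist}(o,\cdot)$ and $w=-\log\cos\rho$, a smooth
function on $B_{\pi/2}(o)$. The eigenvalues of $\Hess w$ are
$1+\tan^2\rho$ on $\nabla\rho$, $1-\tan^2\rho$ on $J\nabla\rho$, and $1$ in
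the other directions. Thus
\begin{equation}\label{eq:w}
 |\nabla w|=\tan\rho,\qquad \Delta w=N.
\end{equation}
If $\II\ge\kappa_*g$, then $\tan\rho\le1/\kappa_*<0.34$ on
$\overline\Omega$. Since $1-0.34^2-2(0.34)>1/5$, we get
\begin{equation}\label{eq:wconvex}
 \Hess w\ge\bigl(2|\nabla w|+\tfrac15\bigr)g\qquad\text{on }\overline\Omega.
\end{equation}

\subsection{A radial test function}
The test function below is the product of two that are used separately in
\cite[Section~2]{Cho}.

\begin{lemma}\label{lem:eigenvalue}
If $\II\ge\kappa g$ with $\kappa>1$, then
$\lambda_1^0\ge n(n+4)\kappa^2+4n-\kappa^{-2}$.
\end{lemma}
\begin{proof}
Put $z=\sin^2\rho=1-e^{-2w}$, $Q=1/(1+\kappa^2)$ and $a=n\kappa^2-1$. By
Lemma~\ref{lem:radius}, $\tan\rho<1/\kappa$ and
$\psi=(Q-z)e^{-aw}>0$ in $\Omega$. From \eqref{eq:w} we have
$\langle\nabla z,\nabla w\rangle=2z$ and $\Delta z=4n-4(n+1)z$, so
\[
 -\frac{\Delta\psi}{\psi}
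 =2na-a^2\tan^2\rho+\frac{4n-4(n+1+a)z}{Q-z}.
\]
Because $n+1+a=n/Q$, the fraction equals $4n(1+\kappa^2)$. The other two
terms sum to at least $2na-a^2\kappa^{-2}=n^2\kappa^2-\kappa^{-2}$.
Barta's inequality $\lambda_1^0\ge\inf_\Omega(-\Delta\psi/\psi)$ \cite{Barta}
completes the proof.
\end{proof}

\section{Tensor tests at a null contact}\label{sec:contact}
\begin{proposition}[No interior contact]\label{prop:contact}
Suppose that \eqref{eq:trace} holds on an open subset of $\CP^n$, with
$\mu=\lambda_1-V\ge\Lambda$ and $\Hess V\ge2|\nabla V|g$. If $H\ge b(t)g$
on this set, then $H>b(t)g$ on it.
\end{proposition}

The proof occupies this section. Suppose instead that $Hv=b(t)v$ for a
unit vector $v$ at a point $x_0$, and put $h=Jv$. From now on $b$ denotes
the function $\eta+t^2/T$ if $t(x_0)<T$, and the function $2t-\beta$ if
$t(x_0)\ge T$. In both cases $K=H-bg$ is smooth and nonnegative near
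$x_0$, by \eqref{eq:bbounds}. At $x_0$ we have $Kv=0$ and $H\ge bg>0$.

\subsection{Contact identities}
Transport $v$ in parallel along a geodesic through $x_0$. The function
$K(v,v)$ has a minimum at $x_0$, so for every $X$,
\begin{equation}\label{eq:minimum}
 (\nabla_XK)(v,v)=0,\qquad (\nabla^2_{X,X}K)(v,v)\ge0.
\end{equation}
Consequently
\begin{equation}\label{eq:plain}
 (LK)(v,v)\ge(\nabla^2_{v,v}K)(v,v)\ge0.
\end{equation}
On the geodesic with initial velocity $v$ and arclength $r$, we may also
use $K(v+rY,v+rY)$, with $Y$ parallel. Its second derivative at $r=0$ is
$(\nabla^2_{v,v}K)(v,v)+4(\nabla_vK)(v,Y)+2K(Y,Y)$, and it is nonnegative.
Hence
\begin{equation}\label{eq:tilt}
 \tfrac12(LK)(v,v)\ge-2(\nabla_vK)(v,Y)-K(Y,Y)\qquad\text{for all }Y.
\end{equation}

Since $\nabla R=0$, the Ricci identities give
\begin{align}
 (\nabla_vH)(v,Y)&=(\nabla_YH)(v,v)+\langle R_vp,Y\rangle,\label{eq:codazzi}\\
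 (\Delta H)(v,v)&=\Hess(\Delta f)(v,v)+2(N+2)H(v,v)-2\tr(R_vH).\label{eq:simons}
\end{align}
By \eqref{eq:codazzi} with $Y=p$,
\[
 \tfrac12\Hess(t^2)(v,v)=|Hv|^2+(\nabla_pH)(v,v)+\langle R_vp,p\rangle .
\]
Substituting $\Delta f=\lambda_1-V+t^2$ into \eqref{eq:simons} thus yields
\[
 \tfrac12(LH)(v,v)=|Hv|^2+(N+2)H(v,v)-\tr(R_vH)+\langle R_vp,p\rangle
 -\tfrac12\Hess V(v,v).
\]
By \eqref{eq:jacobi} and \eqref{eq:trace}, we have
$\tr(R_vH)=\mu+t^2-b+3H(h,h)$ and
$\langle R_vp,p\rangle\le t^2+3\langle p,h\rangle^2$ at $x_0$. Using the
hypothesis on $V$, we conclude that
\begin{equation}\label{eq:LH}
 \tfrac12(LH)(v,v)\le b^2+(N+3)b-\mu+3\langle p,h\rangle^2-3H(h,h)-|\nabla V|.
\end{equation}
We also need Bochner's formula, which by \eqref{eq:trace} takes the form
\begin{equation}\label{eq:bochner}
 \tfrac12L(t^2)=|H|^2+(N+2)t^2-\langle p,\nabla V\rangle.
\end{equation}

\subsection{The quadratic range}
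Suppose $t<T$ at $x_0$, so that $b=\eta+t^2/T$. Subtract $1/T$ times
\eqref{eq:bochner} from \eqref{eq:LH}. The potential terms add up to
$\langle p,\nabla V\rangle/T-|\nabla V|\le0$. Now use \eqref{eq:plain} and
the bounds $\langle p,h\rangle^2\le t^2$, $H(h,h)\ge b$ and
$|H|^2\ge(\tr H)^2/N$. This gives
\begin{align*}
 0&\le b^2+Nb-\mu+3t^2-\frac{(N+2)t^2}{T}-\frac{(\mu+t^2)^2}{NT}\\
  &=\eta(\eta+N)-\mu+3t^2+\frac{(2\eta-2)t^2}{T}+\frac{t^4}{T^2}
    -\frac{(\mu+t^2)^2}{NT}.
\end{align*}
Put $\mu_0=\frac{33}{50}NT$. Since $\mu\ge\mu_0+\eta(\eta+N)$, we have
$(\mu+t^2)^2\ge(\mu_0+t^2)^2+2\eta Nt^2$. Therefore
\[
 0\le-\mu_0+3t^2+\frac{t^4}{T^2}-\frac{(\mu_0+t^2)^2}{NT}.
\]
Divide by $NT$, write $y=t^2/(NT)$, and use $N/T\le3/10$:
\[
 0\le-\frac{33}{50}+3y+\frac3{10}y^2-\Bigl(\frac{33}{50}+y\Bigr)^2
 =-\frac7{10}\Bigl(y-\frac65\Bigr)^2-\frac{219}{2500}.
\]
This is impossible.

\subsection{The linear range}
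Suppose $t\ge T$ at $x_0$, so that $b=2t-\beta$. Put $e=p/t$, and split $H$
along $\mathbb Re\oplus e^\perp$:
\[
 H=\begin{pmatrix}u&\xi^{\top}\\ \xi&S\end{pmatrix},\qquad
 u=\mu+t^2-\tr S,\qquad S\ge0.
\]
Since $\nabla t=He$ and $|H|^2-|He|^2=|S|^2+|\xi|^2$, formula
\eqref{eq:bochner} becomes
\begin{equation}\label{eq:Lt}
 \tfrac12Lb=Lt=\frac{|S|^2+|\xi|^2}{t}+(N+2)t-\langle e,\nabla V\rangle.
\end{equation}

We first tilt $v$. Let $e'=e-\langle e,v\rangle v$. Because $Kv=0$, we have
$K(e',e')=K(e,e')=K(e,e)$. By \eqref{eq:minimum},
$(\nabla_{e'}H)(v,v)=\nabla_{e'}b=2H(e,e')$. As $e'\perp v$,
\eqref{eq:codazzi} gives
\[
 (\nabla_vK)(v,e')=2H(e,e')+t\langle R_ve,e\rangle\ge2K(e,e),
\]
where we used $H(e,e')=K(e,e)+b|e'|^2$ and $R_v\ge0$. Taking $Y=-2e'$ in
\eqref{eq:tilt}, we find
\[
 \tfrac12(LK)(v,v)\ge4K(e,e)=4u-4b.
\]
Combine this with \eqref{eq:LH} and \eqref{eq:Lt}. The potential terms
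again have nonpositive sum. With $\theta=\langle e,h\rangle$, the result is
\begin{equation}\label{eq:linear}
 0\le b^2+(N+7)b-(N+2)t-\mu
 +\bigl\{3\theta^2t^2-3H(h,h)-4u\bigr\}-\frac{|S|^2+|\xi|^2}{t}.
\end{equation}

Next we eliminate $\theta$. Write $h=\theta e+h'$ with $h'\perp e$. Since
$S\ge0$ and $2|\theta||h'|\le1$, we have $H(h,h)\ge\theta^2u-|\xi|$. So the
expression in braces is at most
\[
 3\theta^2t^2-(4+3\theta^2)(\mu+t^2-\tr S)+3|\xi|
 \le-4t^2-4\mu+7\tr S+3|\xi|.
\]
Moreover $\tr S\le\sqrt{N-1}\,|S|$, and completing squares gives
\[
 7\tr S+3|\xi|-\frac{|S|^2+|\xi|^2}{t}\le\frac{49(N-1)+9}{4}\,t.
\]
Insert these two bounds and $b=2t-\beta$ into \eqref{eq:linear}. The terms
in $t^2$ cancel, and we are left with
\[
 0\le\Bigl(\frac{53}4N+2-4\beta\Bigr)t+\beta(\beta-N-7)-5\mu.
\]
By \eqref{eq:constants}, the coefficient of $t$ is $-N/12-2<0$, and
\[
 \beta(\beta-N-7)<\frac73NT<\frac{33}{10}NT<5\mu .
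\]
This contradiction proves Proposition~\ref{prop:contact}.\qed

\section{Continuation from a ball}\label{sec:continuation}
In this section $\II\ge\kappa_*g$, so \eqref{eq:wconvex} holds. Fix
$\varepsilon>0$ so small that the geodesic ball $\Omega_0=\{w<\varepsilon\}$
has closure in $\Omega$ and $\lambda_1^0(\Omega_0)>5N\eta$.

\subsection{Deforming the domain}
\begin{lemma}\label{lem:deformation}
There is a smooth family of smooth domains $\Omega_\tau$, $0\le\tau\le1$,
joining $\Omega_0$ to $\Omega_1=\Omega$, such that
$\Omega_0\subset\Omega_\tau\subset\Omega$ and the second fundamental form
of $\partial\Omega_\tau$ satisfies $\II_\tau>2g$.
\end{lemma}
\begin{proof}
Since $\kappa_*>2$, there is a collar $\{d<2\delta\}$ on which $d$ is
smooth and $-\Hess d\ge2(g-\nabla d\otimes\nabla d)$. Take a smooth
nonincreasing function $\zeta$ that equals $1$ near $0$ and vanishes on
$[\delta,\infty)$. Set
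\[
 \chi=-\int_0^de^{-2r}\zeta(r)\,dr.
\]
Then $\chi$ is smooth on $\overline\Omega$, negative in $\Omega$, and zero
on $\partial\Omega$. It is constant where $d\ge\delta$, and in the collar
\[
 \Hess\chi=e^{-2d}\bigl\{(2\zeta-\zeta')\nabla d\otimes\nabla d-\zeta\Hess d\bigr\}
 \ge2|\nabla\chi|g.
\]
Define
\[
 F_\tau=\tau\chi+(1-\tau)(w-\varepsilon),\qquad
 \Omega_\tau=\{x\in\Omega:F_\tau(x)<0\}.
\]
The inclusions are clear. By \eqref{eq:wconvex} and the triangle
inequality,
\begin{equation}\label{eq:F}
 \Hess F_\tau\ge\Bigl(2|\nabla F_\tau|+\frac{1-\tau}5\Bigr)g .
\end{equation}
Follow a geodesic from $o$ to its first boundary point. On this segment
$F_\tau$ is convex, negative at the start and nonnegative at the end. It
therefore has exactly one zero, and its derivative there is positive.
These segments cover $\Omega$ and are shorter than $\pi/2$, by
Lemma~\ref{lem:radius}. By the implicit function theorem,
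$\partial\Omega_\tau$ is a radial graph about $o$ depending smoothly on
$\tau$. Its second fundamental form is the tangential part of
$\Hess F_\tau/|\nabla F_\tau|$. This exceeds $2g$ by \eqref{eq:F} when
$\tau<1$, and by hypothesis when $\tau=1$.
\end{proof}

\subsection{The initial ball}
\begin{lemma}\label{lem:ball}
The ground state of $-\Delta$ on $\Omega_0$ satisfies $H>(\eta+2t)g$.
\end{lemma}
\begin{proof}
The ground state is radial, so $\nabla f=k(\rho)\nabla w$ with $k$ smooth,
and
\[
 H=k\Hess w+k'\tan\rho\;\nabla\rho\otimes\nabla\rho.
\]
Write $\lambda=\lambda_1^0(\Omega_0)$. Equation \eqref{eq:trace} becomes
$Nk+k'\tan\rho=\lambda+k^2\tan^2\rho$, so $k(0)=\lambda/N>5\eta$.
Differentiating,
\[
 k''+ck'=2k^2\sec^2\rho\ge0,\qquad c=(N+\sec^2\rho)\cot\rho-2k\tan\rho.
\]
Near zero $c=(N+1)/\rho+O(\rho)$, so the integrating factor
$I=\exp\int c$ tends to zero there. Since $(Ik')'\ge0$, it follows that
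$k'\ge0$. Thus $k>5\eta$, and \eqref{eq:wconvex} gives
$H\ge k\Hess w\ge(2t+k/5)g>(2t+\eta)g$.
\end{proof}

\subsection{The first contact}
\begin{proof}[Proof of Theorem~\ref{thm:barrier}]
Let $\phi_\tau$ be the ground state of $-\Delta+\tau V$ on $\Omega_\tau$,
normalized by $\max\phi_\tau=1$, and let $\lambda_\tau$ be its eigenvalue.
Define $H_\tau$ and $t_\tau$ accordingly. The potential $\tau V$ satisfies
the same differential inequality as $V$. By the Rayleigh principle and
domain monotonicity,
\[
 \lambda_\tau-\tau V\ge\lambda_1^0(\Omega)-\osc_\Omega V\ge\Lambda.
\]
So Proposition~\ref{prop:contact} applies for every $\tau$.

Pull the problems back to $\overline\Omega_0$ by a smooth family of
diffeomorphisms. The eigenvalues are bounded because
$\Omega_\tau\supset\Omega_0$, and the global Schauder estimates
\cite[Chapter~6]{GT} bound $\phi_\tau$ in $C^{2,\alpha}$. Any
subsequential limit is a nonnegative eigenfunction with maximum one, hence
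the ground state. Thus $\phi_\tau$ depends continuously on $\tau$ in $C^2$
up to the boundary.

Consider the set
\[
 Z=\bigl\{(\tau,x,v):\ x\in\Omega_\tau,\ v\in T_x\CP^n,\ |v|=1,\
 H_\tau(v,v)\le b(t_\tau)\bigr\}.
\]
We claim that $Z$ is compact. It suffices to rule out a limit point with
$x\in\partial\Omega_\tau$. On $Z$, the bound $b(t)\le\eta+2t$ gives
\[
 0\le\frac{\langle\nabla\phi_\tau,v\rangle^2}{\phi_\tau}
 \le\Hess\phi_\tau(v,v)+2|\nabla\phi_\tau|+\eta\phi_\tau.
\]
The right side is bounded, so $\langle\nabla\phi_\tau,v\rangle=0$ at such a
limit point. By Hopf's lemma $\nabla\phi_\tau\ne0$ there, so $v$ is tangent
to $\partial\Omega_\tau$. The same inequality then gives
\[
 0\le\Hess\phi_\tau(v,v)+2|\nabla\phi_\tau|
 =\bigl(2-\II_\tau(v,v)\bigr)|\nabla\phi_\tau|<0,
\]
which is absurd. This proves the claim.

If $Z$ is nonempty, let $\tau_*$ be the least value of $\tau$ on it.
Lemma~\ref{lem:ball} and \eqref{eq:bbounds} show that $\tau_*>0$. Letting
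$\tau\uparrow\tau_*$, we obtain $H_{\tau_*}\ge b(t_{\tau_*})g$ throughout
$\Omega_{\tau_*}$. By Proposition~\ref{prop:contact} this inequality is
strict, contrary to the choice of $\tau_*$. Hence $Z$ is empty, and the
case $\tau=1$ is the theorem.
\end{proof}

\section{From the Hessian bound to the gap}\label{sec:gap}
The last step is the Lichnerowicz--Bakry--\'Emery estimate \cite{BE},
which is used in the same way in \cite{Xia,Cho}.

\begin{lemma}\label{lem:gap}
If $H>\eta g$ in $\Omega$, then $\lambda_2-\lambda_1>2n+2+2\eta$.
\end{lemma}
\begin{proof}
Let $\phi_2$ be a second eigenfunction, $u=\phi_2/\phi_1$ and
$\gamma=\lambda_2-\lambda_1$. Near the boundary each $\phi_j/d$ is smooth,
and $\phi_1/d>0$ by Hopf's lemma. So $u$ is smooth on $\overline\Omega$. It
is nonconstant and solves $Lu=-\gamma u$. Bochner's formula gives
\[
 \tfrac12\operatorname{div}\bigl(\phi_1^2\nabla|\nabla u|^2\bigr)
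 =\phi_1^2\bigl\{|\Hess u|^2+(N+2-\gamma)|\nabla u|^2+2H(\nabla u,\nabla u)\bigr\}.
\]
The left side has integral zero, since $\phi_1$ vanishes on
$\partial\Omega$. Therefore
$(N+2+2\eta-\gamma)\int_\Omega\phi_1^2|\nabla u|^2<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\eta=4$, so that $\Lambda=\frac{11}5N^2+\frac{73}{10}N+16$. By
Lemma~\ref{lem:eigenvalue} with $\kappa=\kappa_*$, and since $N\ge2$,
\[
 \lambda_1^0-\osc_\Omega V\ge\frac{11}5N(N+8)-\frac5{44}
 =\Lambda+\frac{103}{10}N-16-\frac5{44}>\Lambda.
\]
Theorem~\ref{thm:barrier} and \eqref{eq:bbounds} give $H>4g$, and
Lemma~\ref{lem:gap} gives $\lambda_2-\lambda_1>2n+10$. Finally,
$n^2+5n+11<(n+4)^2$, so the maximum in the statement is less than $2n+6$.
\end{proof}

\begin{remark}[Larger levels]
Put $m=2n-1$. Cho's Theorem~1.2 gives $H>cm\,g$ for
$(A,c)=(64,\frac47)$, $(256,5)$ and $(6400,50)$. It assumes the conditions
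of Theorem~\ref{thm:main} on $V$, and $\II\ge\kappa g$ with
$\kappa^2=\min\{Am^2/(4n),\,(Am^2+4n)/n^2\}$. This also follows from
Theorem~\ref{thm:barrier}. Indeed $\kappa\ge4$, and
Lemma~\ref{lem:eigenvalue} gives $\lambda_1^0-4n\ge Am^2$. For $\eta=cm$,
the bound $N\le2m$ gives $\Lambda\le(c^2+4c+11)m^2<Am^2$. We do not treat
the variants in \cite{Cho} that combine $\II\ge2g$ with a spectral
hypothesis, or the refinements involving the diameter.
\end{remark}

\begin{thebibliography}{KNTW}

\bibitem[BE]{BE} D.~Bakry and M.~\'Emery, \emph{Diffusions
hypercontractives}, S\'eminaire de Probabilit\'es XIX, Lecture Notes in
Math. 1123, Springer, 1985, 177--206.

\bibitem[Bar]{Barta} J.~Barta, \emph{Sur la vibration fondamentale d'une
membrane}, C. R. Acad. Sci. Paris \textbf{204} (1937), 472--473.

\bibitem[BL]{BL} H.~J. Brascamp and E.~H. Lieb, \emph{On extensions of the
Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities
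for log concave functions, and with an application to the diffusion
equation}, J. Funct. Anal. \textbf{22} (1976), 366--389.

\bibitem[Cho]{Cho} G.~Cho, \emph{Log-concavity and fundamental gaps on
complex projective domains}, arXiv:2610.35431.

\bibitem[DSW]{DSW} X.~Dai, S.~Seto and G.~Wei, \emph{Fundamental gap
comparison}, Surveys in Geometric Analysis 2018, Science Press, 2019.

\bibitem[GL]{GL} J.~Ge and R.~Li, \emph{Radius estimates for Alexandrov
space with boundary}, arXiv:1812.02571.

\bibitem[GT]{GT} D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic Partial
Differential Equations of Second Order}, Springer, 2001.

\bibitem[GP]{GP} K.~Grove and P.~Petersen, \emph{Alexandrov spaces with
maximal radius}, arXiv:1805.10221.

\bibitem[Hsu]{Hsu} J.-L. Hsu, \emph{Strict log-concavity of first Dirichlet
eigenfunctions under symmetry in $\CP^n$}, arXiv:2610.00716.

\bibitem[KNTW]{KNTW} G.~Khan, X.~H. Nguyen, M.~Tuerkoen and G.~Wei,
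\emph{Log-concavity and fundamental gaps on surfaces of positive
curvature}, arXiv:2211.06403.

\bibitem[LW]{LW} Y.~I. Lee and A.~N. Wang, \emph{Estimate of
$\lambda_2-\lambda_1$ on spheres}, Chinese J. Math. \textbf{15} (1987),
95--97.

\bibitem[SWYY]{SWYY} I.~M. Singer, B.~Wong, S.-T. Yau and S.~S.-T. Yau,
\emph{An estimate of the gap of the first two eigenvalues in the
Schr\"odinger operator}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)
\textbf{12} (1985), 319--333.

\bibitem[WX]{WX} G.~Wei and L.~Xiao, \emph{Super log-concavity of the first
eigenfunctions for horo-convex domains in hyperbolic space},
arXiv:2510.13072.

\bibitem[Xia]{Xia} Y.~Xia, \emph{Log-concavity of first Dirichlet
eigenfunctions on $\CP^2$}, arXiv:2609.22659.

\end{thebibliography}

\end{document}
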